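\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem*{conjecture*}{Conjecture}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\inn}{in}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{The number of antichains in a Bruhat order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stanley proved that the largest antichain in the Bruhat order on a parabolic quotient of a Weyl group has the size $M$ of the largest rank. For irreducible groups, we show that the number of antichains is $2^{(1+o(1))M}$ exactly when the length of the quotient grows faster than the rank of the group. This solves the logarithmic form of Dedekind's problem for complete simple games, for shifted hypergraphs of growing uniformity, and for maximal left-compressed intersecting families.
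\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be an irreducible Weyl group, $W_J$ a proper parabolic subgroup, and $P = W/W_J$ with its Bruhat order. Write $a(P)$ for the number of antichains in $P$, or equivalently of up-sets. Write $M(P)$ for the size of its largest rank and $L(P)$ for the rank of its top element. For example, if $P = S_n/(S_2 \times S_{n-2})$, then $a(P) = 2^{n-1}$ and $M(P) = \lfloor n/2 \rfloor$. Every subset of a rank is an antichain, so $\log_2 a(P) \geq M(P)$. We determine when this bound is asymptotically exact.

\begin{thm} \label{thm:main}
Along any sequence of quotients $P = W/W_J$,
\begin{equation*}
\log_2 a(P) \sim M(P) \quad \text{if and only if} \quad L(P)/\rank W \to \infty.
\end{equation*}
In that case, with probability tending to $1$, a uniformly random up-set has $(\frac12+o(1))M(P)$ minimal elements, and it differs in $o(|P|)$ elements from the set of elements of rank greater than $L(P)/2$.
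\end{thm}

Several cases of this problem have been studied separately. A family of subsets of $[n]$ is \emph{shifted}, or \emph{left-compressed}, if it is closed under replacing an element of a set by a smaller element outside the set. A shifted family that is also closed under taking supersets is a \emph{complete simple game}, or \emph{regular Boolean function}. Let $R_r(n)$ be the least $R$ such that every $2$-coloring of the $r$-subsets of $[R]$ admits $v_1 < \cdots < v_{n+r-1}$ for which all sets $\{v_i, \ldots, v_{i+r-1}\}$ have the same color.

\begin{corollary} \label{cor:main} \leavevmode
\begin{enumerate}[(a)]
\item The number of complete simple games on $[n]$ has binary logarithm asymptotic to
\begin{equation*}
\sqrt{\frac{6}{\pi}}\, \frac{2^n}{n^{3/2}}.
\end{equation*}
Almost all of them agree, on all but $o(2^n)$ coalitions, with the majority game with weights $n, n-1, \ldots, 1$.
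\item If $\min(m,n-m) \to \infty$, the number of shifted families of $m$-subsets of $[n]$ has binary logarithm asymptotic to
\begin{equation*}
\binom{n}{m} \sqrt{\frac{6}{\pi nm(n-m)}}.
\end{equation*}
\item The number of maximal left-compressed intersecting families of $m$-subsets of $[2m]$ has binary logarithm asymptotic to $\frac{\sqrt3}{2\pi}\, 4^m/m^2$.
\item For fixed $r \geq 4$, the $(r-3)$-fold iterated binary logarithm of $R_r(n)$ is asymptotic to $\frac{\sqrt3}{\pi}\, 4^n/n^2$.
\end{enumerate}
\end{corollary}

Counting antichains in the Boolean lattice is Dedekind's problem, whose logarithmic form was solved by Kleitman \cite{kleitman}. For Bruhat orders, Stanley's theorem \cite{stanley} that no antichain is larger than $M(P)$ combines with Dilworth's theorem to give $a(P) \leq (L(P)+2)^{M(P)}$. This leaves a logarithmic gap in the exponent, and we know of no earlier result closing it in any of the cases of Corollary~\ref{cor:main}.

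The problem in (a) goes back at least to Peled and Simeone \cite{peled-simeone}; see also Kurz and Tautenhahn \cite{kurz-tautenhahn}. The families in (c) were studied by Barber \cite{barber}, and Bowtell and Mycroft \cite{bowtell-mycroft} showed that their number is doubly exponential. In (d), Moshkovitz and Shapira \cite{moshkovitz-shapira} found the asymptotics after one more logarithm. Kleitman's theorem has been extended to other posets, notably by Kahn \cite{kahn}, by Noel, Scott, and Sudakov \cite{nss}, and by Falgas-Ravry, R\"aty, and Tomon \cite{frt}. Those extensions use degree conditions or normalized matchings between consecutive ranks, which are not available here.

Antichains in Bruhat order also underlie Pawlowski's bound on hyperplane sections of an $S_n$-orbit \cite{pawlowski}. His idea is that a suitable linear functional increases along Bruhat order, so its level sets are antichains and the Sperner property bounds them by a largest rank. We need such a bound for sets that are only close to being antichains. To get it, we express one of these functionals as the net inflow of a flow on the orbit, and show that the flow is spread over many arcs at almost every point. We then apply the bound to the set of elements that can be added to a random antichain.

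On Grassmannians, the flow comes from the $\mathfrak{sl}_2$ operators in Proctor's proof of the Sperner property \cite{proctor}. Flows of this kind also occur in the theory of the variance of a poset \cite{engel}. The last step is a form of the occupancy method of Davies, Jenssen, Perkins, and Roberts \cite{djpr}.

\section{Proof of Theorem~\ref{thm:main}}

The exceptional groups contribute finitely many posets, so we take $W$ to be of type $A_{n-1}$, $B_n$, or $D_n$, acting on $\RR^n$. The positive roots are the $e_p - e_q$ for $p<q$, together with the $e_p+e_q$ in types $B$ and $D$, and the $e_p$ in type $B$. Let $N$ be their number and $\rho$ their half-sum. In the three types, $\rho_p$ is $\frac{n+1}{2}-p$, $n+\frac12-p$, and $n-p$ respectively. Thus
\begin{equation} \label{eq:rho}
|\rho|^2 \sim \frac{N^2}{3n} \qquad \text{and} \qquad \rho = \sum_i c_i\alpha_i \quad \text{with $0 < c_i = O(n^2)$},
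\end{equation}
where the $\alpha_i$ are the simple roots. Implied constants are absolute unless marked with a subscript.

Let $\rho_J$ be the half-sum of the positive roots of $W_J$, and set $\lambda = \rho - \rho_J$. This is the orthogonal projection of $\rho$ onto the fixed space of $W_J$, so
\begin{equation*}
\lambda \cdot \rho = |\lambda|^2 = |\rho|^2 - |\rho_J|^2.
\end{equation*}
The vector $\lambda$ is dominant with stabilizer $W_J$, and we identify $P$ with the orbit $W\lambda$.

\begin{definition}
The \emph{Bruhat order} on $W\lambda$ is generated by the relations $x < s_\beta x$, where $\beta$ is a positive root with $x \cdot \beta < 0$ and $s_\beta$ is its reflection. If $\beta$ is simple, we call $x \to s_\beta x$ an \emph{arc}. The \emph{weak order} is generated by the arcs.
\end{definition}

This convention puts $\lambda$ at the top, which is harmless because both orders are self-dual. Both are graded by $\ell(x) = \#\{\beta > 0 : x \cdot \beta > 0\}$, and every Bruhat antichain is a weak antichain. If $v \cdot \beta > 0$ for all positive roots $\beta$, then $v \cdot x$ strictly increases along each generating relation. In particular its level sets are antichains, as in \cite{pawlowski}.

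In type $D$ we may assume, by the symmetry of the Dynkin diagram, that $J$ contains $e_{n-1}-e_n$ whenever it contains $e_{n-1}+e_n$. Then in every type $W_J$ is a product of groups acting on consecutive blocks of coordinates. Each factor is a symmetric group, except that the last may have type $B$ or $D$. One obtains $\lambda$ from $\rho$ by averaging over each block of the first kind and putting zeros in a block of the second kind.

\begin{definition}
In type $A$, let $b$ be the value of $\lambda$ on a largest block. In types $B$ and $D$, let $b=0$. A coordinate of $x \in P$ is \emph{blank} if it equals $b$, and \emph{marked} otherwise. Let $k$ be the number of marked coordinates.
\end{definition}

\begin{example} \label{ex:posets}
If $W$ has type $B_n$ and $W_J = S_n$, then $\lambda = (\frac n2, \ldots, \frac n2)$ and $k=n$. Identify $x$ with the set $S$ of positions where it is positive. Then $\ell(x) = \sum_{p \in S}(n+1-p)$, and the up-sets are the complete simple games.

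If $P = S_n/(S_m \times S_{n-m})$, then $k = \min(m,n-m)$ and $|\lambda|^2 = nm(n-m)/4$. The up-sets are the shifted families of $m$-subsets of $[n]$.
\end{example}

We abbreviate $M(P)$ and $L(P)$ to $M$ and $L$, and regard functions on $P$ as random variables under the uniform measure. Let $\sigma^2$ be the variance of $\ell$, whose mean is $L/2$, and put
\begin{equation*}
M_0 = \frac{|P|}{\sigma\sqrt{2\pi}}.
\end{equation*}

\begin{lemma} \label{lem:ranks}
We have $L \asymp nk$ and $|\lambda|^2 \asymp n^2k$. As $k \to \infty$, we have $\sigma^2 \sim |\lambda|^2/3$, and $(\ell - L/2)/\sigma$ converges in distribution to a standard normal variable. In particular, $M_0 \asymp |P|/(n\sqrt k)$ and $M \geq (1-o(1))M_0$.
\end{lemma}

\begin{proof}
In type $A$, with blocks of sizes $n_j$, we have $2L = n^2 - \sum n_j^2$ and $12|\lambda|^2 = n^3 - \sum n_j^3$. The first assertion follows from $(n-k)^r \leq \sum n_j^r \leq n^{r-1}(n-k)$.

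In types $B$ and $D$, a root that is not orthogonal to $\lambda$ involves a marked position, and every pair of positions containing a marked one supports such a root. Hence $L \asymp nk$. The marked coordinates of $\lambda$ lie in $(0,n]$ and have sum $\rho_1 + \cdots + \rho_k \geq k(n-1)/2$, so $|\lambda|^2 \asymp n^2k$.

The rank generating function of $P$ is $\prod [d]_q / \prod [d']_q$, where $[d]_q = 1+q+\cdots+q^{d-1}$ and $d, d'$ run over the degrees of $W$ and $W_J$. For $j \geq 2$, the $j$th cumulant of $\ell$ is therefore
\begin{equation*}
\kappa_j = \frac{\mathrm{B}_j}{j}\Big( \sum (d^j-1) - \sum (d'^j-1) \Big),
\end{equation*}
where $\mathrm{B}_j$ is a Bernoulli number. The degrees of $A_{m-1}$ are $2,3,\ldots,m$, those of $B_m$ are $2,4,\ldots,2m$, and those of $D_m$ are $2,4,\ldots,2m-2,m$. Each of these root systems satisfies $\sum(d^2-1) = 4|\rho|^2 + O(m^2)$. It follows that $\sigma^2 = \kappa_2 = |\lambda|^2/3 + O(n^2)$.

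All but $O(k)$ degrees cancel between $W$ and the factor of $W_J$ on the blank block, and the other factors have at most $k$ degrees in total. Thus $\kappa_j = O_j(kn^j)$, and $\kappa_j/\sigma^j \to 0$ for $j \geq 3$. This proves the normal limit. The lower bound on $M$ follows by averaging the sizes of the ranks within $\varepsilon\sigma$ of $L/2$ and then letting $\varepsilon \to 0$.
\end{proof}

The condition in Theorem~\ref{thm:main} is thus equivalent to $k \to \infty$, which we assume in the next four lemmas. No relation between $k$ and $n$ is imposed.

\begin{definition}
Give the arc $x \to s_{\alpha_i}x$ the weight $c_i|x \cdot \alpha_i|$. Let $\inn(x)$ and $\out(x)$ be the total weights of the arcs entering and leaving $x$, and let $\tau$ be their common mean. Set
\begin{equation*}
h(x) = x \cdot \rho \qquad \text{and} \qquad F = \sum_{x \in P} \max(h(x),0).
\end{equation*}
\end{definition}

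Every weight is $O(n^3)$. At most $3k$ arcs meet any element, since the root of such an arc involves one of its marked positions. The arc with root $\alpha_i$ enters $x$ if $x \cdot \alpha_i > 0$ and leaves $x$ if $x \cdot \alpha_i < 0$, so
\begin{equation} \label{eq:divergence}
\inn(x) - \out(x) = \sum_i c_i\, x \cdot \alpha_i = h(x).
\end{equation}

\begin{example}
For $n=2$, the first poset of Example~\ref{ex:posets} is the chain $\varnothing \to \{2\} \to \{1\} \to \{1,2\}$. Its arcs have weights $2,3,2$, and $h$ takes the values $-2,-1,1,2$.
\end{example}

A set $C \subseteq P$ is \emph{convex} if $x<y<z$ in weak order and $x,z \in C$ imply $y \in C$. The next lemma is our substitute for the Sperner property.

\begin{lemma} \label{lem:flow}
We have $\tau \asymp n^3k$ and $F \sim \tau M_0$. If $C$ is convex and $e(C)$ arcs have both ends in $C$, then
\begin{equation} \label{eq:sperner}
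\sum_{x \in C} \out(x) \leq F + O(n^3 e(C)).
\end{equation}
\end{lemma}

\begin{proof}
Let $U$ be the complement of the weak down-set generated by $C$. By convexity, every arc from $C$ to $P \setminus C$ ends in $U$. No arc leaves $U$, so by \eqref{eq:divergence} the arcs entering $U$ have total weight $\sum_{x \in U} h(x) \leq F$. This proves \eqref{eq:sperner}.

We next compute $\tau = \frac12 \sum_i c_i\, \EE|x \cdot \alpha_i|$. For every $x \in P$,
\begin{equation*}
\sum_{\beta>0} |x \cdot \beta| = 2\lambda \cdot \rho = 2|\lambda|^2,
\end{equation*}
and the roots $e_p$ in type $B$ contribute only $O(nk)$ to this sum. The other roots are conjugate under $W$, so each of them has $\EE|x \cdot \beta| \sim 2|\lambda|^2/N$. Also $|\rho|^2 = \sum_i c_i\, \alpha_i \cdot \rho$, where $\alpha_i \cdot \rho = 1$ except for the simple root $e_n$ in type $B$. That root contributes $O(n^2)$ to $|\rho|^2$ and $O(n^2k)$ to $\tau$. Writing $\gamma = N/n$ and using \eqref{eq:rho} and Lemma~\ref{lem:ranks}, we get
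\begin{equation*}
\tau \sim \frac{|\rho|^2|\lambda|^2}{N} \sim \gamma\sigma^2 \asymp n^3k.
\end{equation*}

Since $W$ acts irreducibly on the span of its roots, $\EE h = 0$ and
\begin{equation*}
\EE h^2 = \frac{|\rho|^2|\lambda|^2}{\rank W} \sim \gamma^2\sigma^2.
\end{equation*}
Every arc raises $\ell$ by $1$, so \eqref{eq:divergence} shows that $\sum_x h(x)\ell(x)$ is the total weight of all arcs. In other words, $\EE[h\ell] = \tau$. Expanding the square now gives
\begin{equation} \label{eq:linear}
\EE\big(h - \gamma(\ell - L/2)\big)^2 = o(\gamma^2\sigma^2).
\end{equation}
Hence $h/(\gamma\sigma)$ is asymptotically standard normal with bounded second moment, and $F \sim |P|\gamma\sigma/\sqrt{2\pi} \sim \tau M_0$.
\end{proof}

Inequality \eqref{eq:sperner} says little about elements through which little flow passes. Set
\begin{equation*}
\tau' = \tau - n^3k^{2/3} \sim \tau \qquad \text{and} \qquad X = \{x \in P : \min(\inn(x),\out(x)) < \tau'\}.
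\end{equation*}
When $n$ is much larger than $k$, the set $X$ can be much larger than $M$, so we cannot simply discard it. Let $Z(t) = \sum_A t^{|A|}$, the sum being over all weak antichains $A$.

\begin{lemma} \label{lem:exceptional}
Every weak antichain contains $O(M_0/k)$ elements of $X$. Moreover, $\log Z(k^{-6}) = O(M_0/k)$.
\end{lemma}

\begin{proof}
If two elements of $P$ differ in at most two coordinates, then their values of $\inn$ and $\out$ differ by $O(n^3)$. Generate $x = w\lambda$ from a uniform $w \in W$ by revealing $we_p$, one at a time, for the $k$ marked positions $p$ of $\lambda$. Any two possible outcomes of a step are related by an element of $W$ that fixes the earlier outcomes and affects at most two coordinates. The Doob martingales of $\inn$ and $\out$ therefore have increments $O(n^3)$. By Azuma's inequality, the set
\begin{equation*}
X' = \{x \in P : \min(\inn(x),\out(x)) < \tau - \tfrac12 n^3k^{2/3}\}
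\end{equation*}
has size at most $2|P|\exp(-ck^{1/3})$ for an absolute constant $c>0$.

Let $p_1 < \cdots < p_k$ be the marked positions of $x$. Because $S_n \subseteq W$, they form a uniform $k$-subset of $[n]$, independent of the sequence of marked values. A \emph{line} is a subset of $P$ obtained by fixing that sequence and $p_2, \ldots, p_k$, and letting $p_1$ vary. The lines are weak chains that partition $P$. Two elements of a line differ in two coordinates, so for large $k$ a line meeting $X$ lies in $X'$.

The number of lines of any given size $j \geq 1$ is
\begin{equation*}
|P| \binom{n-j-1}{k-2} \Big/ \binom nk \leq \frac{k^2}{n^2}|P|.
\end{equation*}
Treating separately the lines of size at most $n/k^4$ and the longer ones, we find that the number of lines meeting $X$ is at most
\begin{equation*}
\frac{|P|}{nk^2} + \frac{k^4|X'|}{n} = O(M_0/k).
\end{equation*}
An antichain meets each line at most once, which proves the first claim.

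Now let both $p_1$ and $p_k$ vary. This partitions $P$ into \emph{grids}, on each of which weak order contains the product order of two chains, say of sizes $u$ and $v$. An antichain in such a product is determined by its two projections, so the antichains in a grid have generating function at most
\begin{equation*}
\sum_j \binom uj \binom vj t^j \leq \exp\big((u+v)\sqrt t\,\big).
\end{equation*}
The sum of $u+v$ over all grids is the number of elements with $p_1=1$ plus the number with $p_k=n$, namely $2k|P|/n$. Thus $\log Z(k^{-6}) \leq 2|P|/(nk^2) = O(M_0/k)$.
\end{proof}

\begin{lemma} \label{lem:count}
For each fixed $0<t\leq 2$, we have $\log Z(t) \leq (1+o(1))M_0\log(1+t)$.
\end{lemma}

\begin{proof}
For $0<s\leq2$, choose a weak antichain $A$ with probability $s^{|A|}/Z(s)$. Its expected size $\mu(s) = sZ'(s)/Z(s)$ increases with $s$, because $s\mu'(s)$ is the variance of $|A|$. Put
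\begin{equation*}
C = \{x \in P : A \cup \{x\} \text{ is a weak antichain}\}.
\end{equation*}
This set is convex. Indeed, if $x<y<z$ with $x,z \in C$, then an element of $A$ comparable with $y$ would be strictly above $x$ or strictly below $z$. Pairing each antichain containing $x$ with the one obtained by deleting $x$ gives
\begin{equation} \label{eq:occupancy}
\PP(x \in A) = \frac{s}{1+s}\,\PP(x \in C).
\end{equation}

We show that $C$ contains few arcs. For $x \in C$, let $d(x)$ be the number of arcs from $x$ to $C$. If $Y$ is a nonempty set of heads of these arcs, then $Y$ is disjoint from $A$ and $A \cup Y$ is a weak antichain. Given $x$ and $A \cup Y$, one recovers $Y$ as the set of members lying above $x$. Given only $A \cup Y$, there are at most $3k|A \cup Y|$ possibilities for $x$. Therefore
\begin{equation*}
\EE \sum_{x \in C} \big((1+s)^{d(x)} - 1\big) \leq 3k\,\EE|A| \leq 3k\,\EE|C|.
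\end{equation*}
Jensen's inequality, applied to the pairs $(A,x)$ with $x \in C$, yields
\begin{equation} \label{eq:few-arcs}
\EE\, e(C) = \EE \sum_{x \in C} d(x) \leq \frac{\log(1+3k)}{\log(1+s)}\,\EE|C|.
\end{equation}

By Lemma~\ref{lem:flow},
\begin{equation*}
|C| \leq F/\tau' + |C \cap X| + O(e(C)/k).
\end{equation*}
Take expectations and multiply by $s/(1+s)$. Using \eqref{eq:occupancy}, \eqref{eq:few-arcs}, Lemma~\ref{lem:exceptional}, and $\log(1+s) \geq s/2$, we obtain
\begin{equation*}
\mu(s) \leq \frac{s}{1+s}\frac{F}{\tau'} + O(M_0/k) + \frac{s_0}{2s}\,\mu(s),
\end{equation*}
where $s_0$ is a sufficiently large constant multiple of $(\log k)/k$. For $s \geq s_0$ we have $(1-s_0/2s)^{-1} \leq 1+s_0/s$. As $F/\tau' \sim M_0$, it follows that
\begin{equation} \label{eq:mean}
\mu(s) \leq \frac{s}{1+s}\frac{F}{\tau'} + O\Big(\frac{M_0\log k}{k}\Big).
\end{equation}
For $s<s_0$, inequality \eqref{eq:mean} follows from $\mu(s) \leq \mu(s_0)$. Finally, by Lemma~\ref{lem:exceptional},
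\begin{equation*}
\log Z(t) = \log Z(k^{-6}) + \int_{k^{-6}}^t \frac{\mu(s)}{s}\,ds \leq \frac{F}{\tau'}\log(1+t) + O\Big(\frac{M_0\log^2k}{k}\Big). \qedhere
\end{equation*}
\end{proof}

For the converse we need one fact about Bruhat order when $k$ is bounded.

\begin{lemma} \label{lem:degree}
Each element of $P$ belongs to $O(k^3)$ cover relations of Bruhat order.
\end{lemma}

\begin{proof}
We have $\ell(x) = L/2 + \frac12\sum_{\beta>0}\sgn(x \cdot \beta)$. Only $O(k^2)$ roots are supported on marked positions, and roots supported on blank positions contribute zero. Counting the remaining roots at each marked position gives
\begin{equation*}
\ell(x) = \frac L2 + \sum_{p \text{ marked}} \sgn(x_p-b)\rho_p + O(k^2).
\end{equation*}
Every cover relation comes from a reflection. If its root involves a marked position $p$ and a blank position $q$, then the reflection changes $\ell$ by $\pm\rho_p \pm \rho_q + O(k^2)$. For each $p$, this change can equal $\pm1$ for only $O(k^2)$ values of $q$.
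\end{proof}

We can now assemble the proof of the main theorem, which we state again in the notation of this section.

\begin{thm*}[Theorem~\ref{thm:main}]
We have $\log_2 a(P) \sim M$ if and only if $k \to \infty$. In that case $M \sim M_0$, and with probability tending to $1$ a uniformly random Bruhat up-set has $(\frac12+o(1))M$ minimal elements and differs from $\{\ell > L/2\}$ in $o(|P|)$ elements.
\end{thm*}

\begin{proof}
Suppose first that $k$ is bounded along a subsequence. By Lemma~\ref{lem:degree}, each element then belongs to at most $\Delta$ cover relations for some constant $\Delta$. The same is true of the finitely many exceptional posets. Let $R$ be a largest rank and $R'$ an adjacent rank, so that $|R'| \geq M/\Delta$. For a uniformly random $S \subseteq R$, let $f(S)$ count the elements of $R'$ comparable with no element of $S$. Then $\EE f(S) \geq 2^{-\Delta}|R'|$, and by Jensen's inequality,
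\begin{equation*}
\log_2 a(P) \geq M + \log_2 \EE\, 2^{f(S)} \geq \big(1+2^{-\Delta}/\Delta\big)M.
\end{equation*}
Thus $\log_2 a(P) \not\sim M$.

Now let $k \to \infty$, and let $\widetilde Z(t)$ be the generating function of Bruhat antichains by size. Since $(1+t)^M \leq \widetilde Z(t) \leq Z(t)$, Lemmas~\ref{lem:ranks} and~\ref{lem:count} imply that $M \sim M_0$ and
\begin{equation} \label{eq:partition}
\log \widetilde Z(t) \sim M\log(1+t) \qquad \text{for fixed $0<t\leq2$}.
\end{equation}
Taking $t=1$ gives $\log_2 a(P) \sim M$.

Let $U$ be a uniformly random Bruhat up-set, $A$ its set of minimal elements, and $A'$ the set of maximal elements of its complement. By \eqref{eq:partition}, $M^{-1}\log\EE\, t^{|A|} \to \log\frac{1+t}{2}$. Markov's inequality, with $t$ slightly above and slightly below $1$, shows that $|A|/M \to \frac12$ in probability. Deleting a minimal element from an up-set makes it a maximal element of the complement, and this operation is reversible. Hence $\EE|A'| = \EE|A| \geq (\frac12-o(1))M$.

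For $x \in A'$, let $d(x)$ count the arcs from $x$ to $A$, and let $e = \sum_{x \in A'} d(x)$. If $Y$ is a nonempty set of heads of these arcs, then $U \setminus Y$ is an up-set, and the elements of $Y$ are maximal in its complement. We recover $U$ from $x$ and $U \setminus Y$ by adding the heads of all arcs leaving $x$. As in Lemma~\ref{lem:count}, this gives
\begin{equation*}
\EE\sum_{x \in A'}(2^{d(x)}-1) \leq 3k\,\EE|A'|, \qquad \text{and so} \qquad \EE e \leq \log_2(1+3k)\,\EE|A'|.
\end{equation*}

Every arc that ends in $A$ or starts in $A'$ enters $U$. By \eqref{eq:divergence} and Lemma~\ref{lem:exceptional},
\begin{equation*}
\sum_{x \in U} h(x) \geq \tau'\big(|A|+|A'|-O(M/k)\big) - O(n^3e).
\end{equation*}
The expectation of the right side is at least $(1-o(1))\tau M = (1-o(1))F$. Therefore, with $H = \{h>0\}$,
\begin{equation*}
\EE \sum_{x \in U \triangle H} |h(x)| = F - \EE\sum_{x \in U} h(x) = o(\gamma\sigma|P|).
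\end{equation*}
Since $h/(\gamma\sigma)$ is asymptotically standard normal, it follows that $\EE|U \triangle H| = o(|P|)$. Finally, \eqref{eq:linear} shows that $H$ differs from $\{\ell > L/2\}$ in $o(|P|)$ elements.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Parts (a) and (b) follow from Example~\ref{ex:posets}, where $\sigma^2$ is asymptotic to $n^3/12$ and $nm(n-m)/12$ respectively.

For (c), note that a family of $m$-subsets of $[2m]$ is intersecting exactly when it contains no complementary pair. A maximal left-compressed intersecting family contains one member of every such pair. Otherwise, among the sets for which neither the set nor its complement is present, one with the least sum could be added. The family is thus determined by its members contained in $[2m-1]$. These form a shifted family, so (b) with $n=2m-1$ gives the upper bound.

For the lower bound we use a hyperplane section. The sum of a random $m$-subset of $[2m-1]$ has mean $m^2$ and standard deviation of order $m^{3/2}$. By the normal limit in Lemma~\ref{lem:ranks}, some integer $T \geq m^2+m$ is the sum of at least $(1-o(1))\frac{\sqrt3}{2\pi}4^m/m^2$ such subsets. Give each $i<2m$ the weight $i$, and give $2m$ the weight $2T-m(2m-1) \geq 3m$. The weights increase strictly and add up to $2T$. Take all $m$-sets of weight less than $T$, together with either member of each complementary pair of weight $T$. Every choice gives a maximal left-compressed intersecting family, and the pairs correspond to the $m$-subsets of $[2m-1]$ with sum $T$.

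For (d), let $Q_2 = [n] \times [n]$, and let $Q_{r+1}$ be the poset of down-sets of $Q_r$. Moshkovitz and Shapira \cite{moshkovitz-shapira} proved that $R_r(n) = |Q_r|+1$. Since $Q_3 \cong S_{2n}/(S_n \times S_n)$, part (b) gives the case $r=4$. The poset $Q_r$ has $|Q_{r-1}|+1$ ranks, so
\begin{equation*}
\frac{|Q_r|}{|Q_{r-1}|+1} \leq \log_2|Q_{r+1}| \leq |Q_r|.
\end{equation*}
If $\log|Q_{r-1}| = o(\log|Q_r|)$, this gives $\log_2\log_2|Q_{r+1}| \sim \log_2|Q_r|$, and hence the same hypothesis for $r+1$. The hypothesis holds for $r=4$, and (d) follows by induction.
\end{proof}

\subsection{Final remarks}
Lemma~\ref{lem:count} counts weak antichains, so when $k \to \infty$ there are $2^{(1+o(1))M}$ antichains in every order lying between weak order and Bruhat order. On $S_n$, for instance, the binary logarithm is asymptotic to $6\,n!/\sqrt{2\pi n^3}$ for all of these orders.

Our method does not give an asymptotic formula for $a(P)$ itself. Fluctuations in $\out(x)$ cost a relative error in the exponent that is a negative power of $k$, and we expect the true error to be much smaller.

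\begin{conjecture*}
There is a constant $c>0$ such that the number of complete simple games on $[n]$ is $2^{(1+O(e^{-cn}))M}$, where $M$ is the largest coefficient of $(1+q)(1+q^2)\cdots(1+q^n)$.
\end{conjecture*}

\end{document}
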